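# Light-quark contributions to NNLL resummation for squark and gluino production at equal masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best available predictions for squark and gluino pair production combine NNLL resummation with the threshold-enhanced terms of the NNLO cross section. We show that the set of terms in use is incomplete when squarks and gluinos have the same mass, which is a standard benchmark. A squark can then turn into a gluino by emitting a soft quark. This generates long-range potentials and couples squark-antisquark pairs to $p$-wave gluino pairs. We derive the resulting $\alpha_s^2\ln\beta$ terms for all four production processes and give the completed matching coefficient in Mellin space. The non-Coulomb logarithm roughly triples in the singlet channel of $gg\to\tilde q\bar{\tilde q}$. It changes sign in the octet channel and in the **27** channel of $gg\to\tilde g\tilde g$. We also determine how the two-loop hard coefficients diverge at small mass splitting.

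## 1 Introduction

Searches for supersymmetry at the LHC are most sensitive to the coloured superpartners, the squarks $\tilde q$ and the gluinos $\tilde g$. With conserved R-parity, the relevant reactions are

$$h_1h_2\to\tilde q\tilde q,\ \tilde q\bar{\tilde q},\ \tilde q\tilde g,\ \tilde g\tilde g+X .$$

Mass limits rest on the total cross sections for these reactions. For heavy sparticles, much of the cross section comes from the region where the velocity $\beta=\sqrt{1-4m^2/s}$ is small.

The next-to-leading order (NLO) corrections were obtained in [1]. Soft-gluon logarithms were resummed to next-to-leading logarithmic accuracy in [2], and their factorisation from Coulomb exchange was established in [3]. Ref. [4] gave a general formula for the threshold-enhanced terms at next-to-next-to-leading order (NNLO). Using this formula and the one-loop hard coefficients of [5], Beenakker et al. [6] reached next-to-next-to-leading logarithmic (NNLL) accuracy for all four processes. Coulomb resummation and bound states were then added at this accuracy in [7, 8]. Ref. [7] also included local annihilation terms, following an observation for top quarks [9]. The current reference predictions are those of NNLL-fast 2.0 [10].

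These calculations, like the bound-state studies [11], describe the slow pair by gluon exchange and local interactions. The quark-squark-gluino coupling is treated as a short-distance effect. That is justified for well-separated masses, but not for $m_{\tilde q}=m_{\tilde g}$, where the massless quark propagates over long distances. Equal masses are the default in [6] and remain a standard benchmark, see e.g. [12].

Forces mediated by a massless fermion are known from supersymmetric QED, where photino exchange mixes bound states and contributes to their fine structure [13]. We carry this idea over to hadronic production, where two further effects arise. The light fermion is coloured, so it changes the charge distribution of each sparticle. In addition, the states that mix have different Coulomb potentials, so a $p$-wave production amplitude contributes to an $s$-wave logarithm.

In this paper we compute all threshold-enhanced NNLO terms of this origin at equal masses. They are of the same order as terms retained in [6–8, 10], and they complete those results. Our calculation is analytic, and we do not present new hadronic cross sections.

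Section 2 recalls the resummation formula, states the result and derives it from the potentials. Section 3 discusses its size and its dependence on the mass splitting, and section 4 concludes. Appendix A contains the calculation of the potentials, and appendix B gives two checks.

## 2 NNLL resummation

We consider $n_l$ massless quark flavours, whose $2n_l$ squarks have the same mass $m$ as the gluino. The top quark is treated as heavy and sparticle widths are neglected, as in [6]. The resummed Mellin moments of the partonic cross section are [3, 6]

$$\tilde\sigma^{\rm(res)}_{ij\to kl}(N)=\sum_I\tilde\sigma^{(0)}_I\,C_I\,\Delta_i\,\Delta_j\,\Delta^{\rm(s)}_I . \tag{2.1}$$

Here $I$ labels the colour representation of the pair and $\tilde\sigma_I^{(0)}$ is the Born cross section. The factors $\Delta$ contain the soft-gluon logarithms. The matching coefficient is

$$C_I=\Big(1+\frac{\alpha_s}{\pi}\mathcal C_I^{\rm Coul,(1)}+\frac{\alpha_s^2}{\pi^2}\mathcal C_I^{\rm Coul,(2)}+\dots\Big)\Big(1+\frac{\alpha_s}{\pi}\mathcal C_I^{(1)}+\frac{\alpha_s^2}{\pi^2}\mathcal C_I^{(2)}+\dots\Big). \tag{2.2}$$

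The Coulomb potential is $\kappa_I\alpha_s/r$, with $\kappa_I=(C_2(I)-C_k-C_l)/2$. Besides the Coulomb terms, $\mathcal C^{\rm Coul,(2)}_I$ contains the moments of the non-Coulomb correction $\sigma^{(0)}_I\alpha_s^2\gamma_I\ln\beta$. Since $\sigma_I^{(0)}\propto\beta$, at large $N$ this contribution is

$$\mathcal C_I^{\rm Coul,(2)}\supset\pi^2\gamma_I\,\ell(N),\qquad \ell(N)=1-\ln2-\tfrac12(\ln N+\gamma_E). \tag{2.3}$$

The known form of the coefficient is [4, 7]

$$\gamma_I^{(0)}=\kappa_I\big[C_A-2\kappa_I(1+v_{\rm spin})\big]-\tfrac12\kappa_I\nu_I . \tag{2.4}$$

At equal masses $v_{\rm spin}=-1/4$ for two scalars and $-3/8$ for a scalar and a fermion. For two fermions it is $0$ in the spin singlet and $-2/3$ in the triplet. The last term in (2.4) is the effect of a local potential $\pi\alpha_s\nu_I\,\delta^3(\mathbf r)/m^2$. We include in $\nu_I$ the four-squark vertex and $s$-channel annihilation, see appendix A.5.

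Our main result is that the complete coefficient at equal masses is

$$\boxed{\ \gamma_I=\gamma_I^{(0)}+\delta_I,\qquad \delta_I=-\tfrac12\kappa_I(c_k+c_l)+\delta_I^{\rm ex}\ } \tag{2.5}$$

where $c_{\tilde q}=C_F-C_A/2$, $c_{\tilde g}=n_lT_F$, and

$$\delta_I^{\rm ex}=\begin{cases}
0 & qq\to\tilde q\tilde q,\quad q\bar q\to\tilde q\bar{\tilde q},\quad gg\to\tilde g\tilde g,\\[2pt]
-w_I^2+\kappa_I'(\kappa_I-\kappa_I') & gg\to\tilde q\bar{\tilde q},\\[2pt]
-\tfrac14X_I^2-\tfrac12\kappa_IX_I & qg\to\tilde q\tilde g .
\end{cases} \tag{2.6}$$

In the second line, $\kappa'_I$ is the Coulomb coefficient of a gluino pair in the representation $I$. The constants are

$$\kappa'_{\mathbf 1}=-C_A,\quad \kappa'_{\mathbf 8}=-\frac{C_A}{2},\quad w_{\mathbf 1}^2=n_lC_F,\quad w_{\mathbf 8}^2=n_l\frac{N_c^2-4}{4N_c},\quad X_I=\kappa_I+C_F\,\delta_{I,\mathbf 3}. \tag{2.7}$$

All other threshold-enhanced NNLO terms keep their known form. The channel $q\bar q\to\tilde g\tilde g$ has no enhanced term, because its $s$-wave Born amplitude vanishes at equal masses [5]. The result (2.5) must be used both in (2.3) and in the approximate NNLO cross section to which (2.1) is matched. The rest of this section derives it.

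### 2.1 Power counting

We use the threshold expansion [14], as in [4, 7]. For non-relativistically normalised sparticles, the Yukawa coupling has strength

$$y^2=\frac{2\pi\alpha_s}{m}. \tag{2.8}$$

Consider first a real or virtual quark with momentum $k\sim m\beta^2$. Its coupling to a sparticle or an incoming parton is smaller than the eikonal gluon coupling by $\sqrt{k/m}\sim\beta$. It therefore changes the cross section by $\alpha_s\beta^2$, or by $\alpha_s^2\beta$ together with one Coulomb exchange, up to logarithms. Neither term is enhanced. Loops with $k\sim m\beta$ are scaleless unless they are part of a potential. The new terms can thus only come from potentials.

Every potential conserves the total colour $I$, even if it changes the particle species. The leading soft-gluon coupling sees only the total colour and decouples as in [3, 7]. Hence the factors $\Delta$ in (2.1) are unchanged. Subleading soft-gluon couplings give no enhanced term when combined with a Coulomb exchange [4]. Replacing that exchange by a quark exchange costs another power of $\beta$.

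By dimensional analysis, one insertion of a potential of order $\alpha_s^a/m^b$ multiplies the amplitude by $\alpha_s^a\beta^{b-1}$. A production vertex with $n$ derivatives gives a factor $\beta^n$. By (2.8), a potential with an open quark line has $b\geq1$.

The loop integrals depend on the single scale $p=m\beta$. A new logarithm of $\beta$ can therefore arise only from an ultraviolet divergence. Graphs leading from an $s$-wave vertex to a $p$-wave final state are convergent, and contribute at most a constant at NNLO. For an $s$-wave final state, the graphs of order $\alpha_s^2\beta^0$ that contain a quark line are:

1. one insertion of a one-loop potential of order $\alpha_s^2/m$;
2. two insertions of the tree-level quark exchange of order $\alpha_s/m$;
3. one such exchange and one Coulomb exchange, attached to a $p$-wave production vertex;
4. one Coulomb exchange and one quark exchange of order $\alpha_s/m^2$.

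In the $s$-wave, the potential in class 4 turns out to be local, so it is covered by the last term of (2.4). We treat classes 1–3 together.

### 2.2 Short-distance logarithms

The leading quark exchange is proportional to $\boldsymbol\sigma\cdot\hat{\mathbf r}/r^2$ and connects an $s$-wave to a $p$-wave. Denote its radial matrix element by $\alpha_sw/(mr^2)$. Denote the $s$-wave potential of class 1 by $\alpha_s^2\eta/(mr^2)$. The radial functions $u=r\psi$ then satisfy

$$\begin{aligned}
-u_s''+\Big(\frac{m\alpha_s\kappa}{r}+\frac{\alpha_s^2\eta}{r^2}\Big)u_s+\frac{\alpha_sw}{r^2}\,u_p&=p^2u_s,\\
-u_p''+\Big(\frac{m\alpha_s\kappa'}{r}+\frac{2}{r^2}\Big)u_p+\frac{\alpha_sw}{r^2}\,u_s&=p^2u_p .
\end{aligned} \tag{2.9}$$

As in [15], we evaluate the production vertex at a cutoff $r_0\sim1/m$:

$$\mathcal M\propto\psi_s(r_0)+\frac{\xi}{m}\,\psi_p'(r_0). \tag{2.10}$$

The constant $\xi$ is fixed by the tree amplitudes. Powers of $r_0$ are absorbed into the hard coefficient, while $\ln(pr_0)$ becomes $\ln\beta$.

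At small $r$, a regular solution behaves as $r^\lambda$. Here $\lambda(\lambda-1)$ is an eigenvalue of the matrix of $1/r^2$ terms,

$$\begin{pmatrix}\alpha_s^2\eta&\alpha_sw\\ \alpha_sw&2\end{pmatrix}.$$

The solution that reduces to an $s$-wave has $\lambda=1+\alpha_s^2(\eta-w^2/2)$ and $u_p/u_s\to-\alpha_sw/2$. The other regular solution enters with a coefficient of order $w$ and gives no logarithm at our accuracy.

To find the next term in $u_p$, insert $u_s=r+\frac12m\alpha_s\kappa r^2+\dots$ and $u_p=-\frac12\alpha_swr+\delta u_p$ into the second equation. At order $r^0$,

$$-\delta u_p''+\frac{2}{r^2}\,\delta u_p=\frac12m\alpha_s^2w(\kappa'-\kappa).$$

The operator on the left annihilates $r^2$ and maps $r^2\ln r$ to $-3$. With a common normalisation $A$, the logarithmic terms are therefore

$$\psi_s=A\Big[1+\alpha_s^2\Big(\eta-\frac{w^2}{2}\Big)\ln(pr)+\dots\Big],\qquad
\psi_p'=A\Big[\frac{m\alpha_s^2w}{6}(\kappa-\kappa')\ln(pr)+\dots\Big]. \tag{2.11}$$

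Inserting this into (2.10) and squaring, we find that classes 1–3 contribute

$$\delta=2\eta-w^2+\frac{\xi w}{3}(\kappa-\kappa') \tag{2.12}$$

to the coefficient of $\alpha_s^2\ln\beta$.

This argument does not expand in $m\alpha_s/p$. The same coefficient therefore multiplies the Coulomb-resummed cross section for $\beta\gtrsim\alpha_s$, and applies to the predictions of [7, 8, 10].

### 2.3 The four processes

Each sparticle can fluctuate into its partner and a quark, and a Coulomb gluon can couple to that quark. Appendix A.2 shows that this gives

$$\eta=-\tfrac14\kappa_I(c_k+c_l). \tag{2.13}$$

Through (2.12) it produces the first term of $\delta_I$ in (2.5). Whether a quark can also be exchanged between the two particles depends on the channel.

- **$qq\to\tilde q\tilde q$.** Baryon number forbids a transition to any other sparticle pair. Elastic scattering would need two quark lines, which is of order $\alpha_s^2/m^2$. Thus $\delta^{\rm ex}=0$.

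- **$q\bar q\to\tilde q\bar{\tilde q}$.** At threshold only the gluino mass term contributes, so the pair is $\tilde q_L\bar{\tilde q}_R$ or $\tilde q_R\bar{\tilde q}_L$. Its chiral flavour charge forbids conversion into two gluinos. Thus $\delta^{\rm ex}=0$.

- **$gg\to\tilde g\tilde g$.** The pair has $J^P=0^-$, and there is no scalar $p$-wave with $J=0$. The $s$-wave squark pair produced by gluons has $J^P=0^+$, so parity excludes mixing with it. Thus $\delta^{\rm ex}=0$.

- **$gg\to\tilde q\bar{\tilde q}$.** The pair is a flavour singlet with $J^P=0^+$. The only gluino state with these quantum numbers is ${}^3P_0$, so quark exchange enters only through classes 2 and 3. Appendix A.3 gives $w=w_I$ and $\xi=3\kappa_I'/w_I$. Equation (2.12) then yields the second line of (2.6).

- **$qg\to\tilde q\tilde g$.** The exchange interchanges the squark and the gluino. Hence $\kappa'=\kappa$ and class 3 drops out. Appendix A.4 gives $w^2=X_I^2/4$ and a local term with $\nu=X_I$. It also shows that the one-loop exchange diagrams of class 1 cancel. This yields the third line of (2.6).

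This completes the derivation of (2.5).

## 3 Results

Table 1 lists the coefficients for $N_c=3$ and $n_l=5$.

| process | $I$ | $\kappa_I$ | $\nu_I$ | $\gamma_I^{(0)}$ | $\delta_I$ | $\gamma_I$ |
|---|---|---|---|---|---|---|
| $qq\to\tilde q\tilde q$ | $\bar{\mathbf 3}$ | −2/3 | −2/3 | −26/9 | −1/9 | −3 |
| | $\mathbf 6$ | 1/3 | 1/3 | 7/9 | 1/18 | 5/6 |
| $q\bar q\to\tilde q\bar{\tilde q}$ | $\mathbf 1$ | −4/3 | −4/3 | −68/9 | −2/9 | −70/9 |
| | $\mathbf 8$ | 1/6 | 1/6 | 4/9 | 1/36 | 17/36 |
| $gg\to\tilde q\bar{\tilde q}$ | $\mathbf 1$ | −4/3 | 4/3 | −52/9 | −107/9 | −53/3 |
| | $\mathbf 8_S$ | 1/6 | −1/6 | 17/36 | −41/9 | −49/12 |
| $qg\to\tilde q\tilde g$ | $\mathbf 3$ | −3/2 | 4/3 | −101/16 | 233/144 | −169/36 |
| | $\bar{\mathbf 6}$ | −1/2 | 0 | −29/16 | 19/48 | −17/12 |
| | $\mathbf{15}$ | 1/2 | 0 | 19/16 | −37/48 | 5/12 |
| $gg\to\tilde g\tilde g$ | $\mathbf 1$ | −3 | 0 | −27 | 15/2 | −39/2 |
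| | $\mathbf 8_S$ | −3/2 | 0 | −9 | 15/4 | −21/4 |
| | $\mathbf{27}$ | 1 | 0 | 1 | −5/2 | −3/2 |

**Table 1.** The coefficient of $\alpha_s^2\ln\beta$ at equal masses, without ($\gamma_I^{(0)}$) and with ($\gamma_I$) the light-quark terms.

The largest change occurs in $gg\to\tilde q\bar{\tilde q}$. With the threshold Born weights $2:5$, the average coefficient moves from $-1.31$ to $-7.96$.

For gluino pairs, the result amounts to replacing $C_A$ by $C_A-n_lT_F$ in (2.4). This removes five sixths of the non-abelian term and reverses the sign in the **27** channel. With the Born weights $1:2:3$, the average moves from $-7$ to $-23/4$.

For orientation, $\alpha_s=0.09$ and $N=10$ give $\alpha_s^2\ell(N)\simeq-0.009$. The new terms then amount to about $+6\%$ of the Born moment for $gg\to\tilde q\bar{\tilde q}$ and $-1\%$ for $gg\to\tilde g\tilde g$. They are suppressed by $c_{\tilde q}=-1/(2N_c)$ for $\tilde q\tilde q$ production, and they largely cancel between colour channels for $\tilde q\tilde g$ production. We therefore expect only a small change in the sum of the four processes.

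We next ask how (2.5) connects to (2.4) when the masses differ by a small amount $\epsilon=|m_{\tilde g}-m_{\tilde q}|\ll m$. We restrict this discussion to pairs made of the lighter species, for which strong decays are closed. We also leave out $q\bar q\to\tilde g\tilde g$, whose $s$-wave is suppressed by powers of $\epsilon/m$.

The form factor of appendix A.2 is linear in the momentum transfer $q$ only for $q\gg\epsilon$. For $q\ll\epsilon$ it falls off like $q^2/\epsilon$, up to a logarithm. The logarithm generated by (2.13) therefore ends at the larger of $p$ and $\epsilon$.

In $gg\to\tilde q\bar{\tilde q}$, the left side of the second equation in (2.9) gains a term $\varkappa^2u_p$, with $\varkappa^2=2m\epsilon$. This leaves (2.11) intact for $r\ll1/\varkappa$. At larger distances the gluino channel decouples, as the first-order solution at $p=0$ shows:

$$u_s=r,\qquad u_p=-\frac{\alpha_sw}{\varkappa^2r}\Big[1-(1+\varkappa r)e^{-\varkappa r}\Big]. \tag{3.1}$$

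To logarithmic accuracy, the new terms are thus obtained by the replacement

$$\delta_I\ln\beta\ \to\ -\tfrac12\kappa_I(c_k+c_l)\ln\max\Big(\beta,\frac{\epsilon}{m}\Big)+\delta_I^{\rm ex}\ln\max\Big(\beta,\sqrt{\frac{\epsilon}{m}}\Big). \tag{3.2}$$

For $\beta\ll\epsilon/m$ these terms are independent of $\beta$ and belong to the two-loop hard coefficient. That coefficient, which is set to zero in [6], therefore diverges as the masses approach each other:

$$\mathcal C_I^{(2)}=\frac{\pi^2}{2}\Big[\delta_I^{\rm ex}-\kappa_I(c_k+c_l)\Big]\ln\frac{\epsilon}{m}+\mathcal O(1). \tag{3.3}$$

Equation (3.2) replaces this divergence by a logarithm of $\beta$.

## 4 Conclusions and outlook

We have completed the threshold-enhanced NNLO terms that enter NNLL predictions for squark and gluino production at equal masses. The additional terms are given by (2.5)–(2.7). They are included by adding $\pi^2\delta_I\,\ell(N)$ to the two-loop matching coefficient and $\sigma_I^{(0)}\alpha_s^2\delta_I\ln\beta$ to the approximate NNLO cross section. They affect every $s$-wave channel, and they exceed the known non-Coulomb logarithm in three of the twelve.

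The NNLO constants remain unknown and may be comparable to these logarithms at realistic velocities. We have not computed the non-logarithmic dependence on the mass splitting. Nor have we treated a non-zero splitting when one of the produced particles can decay into its partner, which includes $\tilde q\tilde g$ production. That case requires a joint treatment with finite-width effects.

## A Light-quark potentials

### A.1 Couplings and propagators

Each left-handed multiplet couples through $\mathcal L=-\sqrt2\,g_s\,\phi^\dagger T^a\bar\lambda^aP_Lq+\text{h.c.}$, and the right-handed ones follow by parity. Non-relativistic normalisation supplies a factor $1/\sqrt{2m}$ for the squark and $1/\sqrt2$ for the chiral half of the gluino spinor. This gives (2.8).

Eliminating a quark of momentum $q$ at tree level gives

$$\mathcal L_{\rm eff}=-2g_s^2\,(\phi^\dagger T^aT^b\phi)\ \bar\lambda^aP_L\frac{\not q}{q^2}\lambda^b , \tag{A.1}$$

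where $q$ flows towards the $\phi^\dagger\bar\lambda$ vertex. A tree-level potential equals $-\mathcal M/(4m^2)$, where $\mathcal M$ is the scattering amplitude.

Each quark is a Weyl field with Hamiltonian $\pm\boldsymbol\sigma\cdot\mathbf k$, and no result depends on this sign. Its Euclidean propagator is

$$S(\omega,\mathbf k)=\frac{i\omega+\boldsymbol\sigma\cdot\mathbf k}{\omega^2+k^2},\qquad S(\tau,\mathbf x)=\frac{\tau+i\boldsymbol\sigma\cdot\mathbf x}{2\pi^2(\tau^2+x^2)^2},\qquad S_0(\mathbf x)\equiv\int d\tau\,S=\frac{i\boldsymbol\sigma\cdot\hat{\mathbf x}}{4\pi x^2}. \tag{A.2}$$

### A.2 Colour form factors

Take a static squark whose partner is heavier by $\epsilon\ge0$, and omit colour factors for the moment. Its second-order energy shift is $-y^2\int_0^\infty d\tau\,e^{-\epsilon\tau}\,\mathrm{tr}\,S(\tau,\mathbf 0)$.

Now let the quark feel a static potential $U$ with momentum transfer $\mathbf q$, so that $S\to S-SUS$. The change in the energy is

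$$\delta E=y^2U\int\frac{d\omega}{2\pi}\frac{1}{\epsilon+i\omega}\int\frac{d^3k}{(2\pi)^3}\frac{D+D'-4\omega^2-q^2}{DD'},$$

where $D=\omega^2+k^2$ and $D'=\omega^2+(\mathbf k+\mathbf q)^2$.

The remaining diagrams, in which the gluon couples to a heavy line, do not depend on $\mathbf q$. By charge conservation they cancel the value at $\mathbf q=0$. We use

$$\int\frac{d^3k}{(2\pi)^3}\frac1{DD'}=\frac{1}{4\pi q}\arctan\frac{q}{2|\omega|}$$

and keep the part of the integrand that is even in $\omega$. The form factor is then $1-c\,y^2f(q,\epsilon)$, where $c$ is a colour and spin factor and

$$f(q,\epsilon)=\int\frac{d\omega}{2\pi}\frac{\epsilon}{\epsilon^2+\omega^2}\Big[\frac{4\omega^2+q^2}{4\pi q}\arctan\frac{q}{2|\omega|}-\frac{|\omega|}{2\pi}\Big]. \tag{A.3}$$

For $\epsilon\to0$ the weight becomes $\pi\delta(\omega)$, and $f=q/16$. For $q\ll\epsilon$ one finds $f\simeq q^2\ln(\epsilon/q)/(12\pi^2\epsilon)$. This is a contact coupling $1/\epsilon$ times the vacuum polarisation of one Weyl fermion, which checks the normalisation.

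For a squark, $T^aT^cT^a=(C_F-C_A/2)T^c$ gives $c_{\tilde q}=C_F-C_A/2$.

For a gluino, the intermediate states with a quark and with an antiquark add up to $\mathrm{tr}(T^b[T^c,T^a])=T_FF^c_{ba}$, where $F^c_{ab}=-if^{cab}$. The spin-dependent terms vanish under $\mathbf k\to-\mathbf k-\mathbf q$. The spin trace is absent, which costs a factor $1/2$, and there are $2n_l$ Weyl fields. Hence $c_{\tilde g}=n_lT_F$.

Multiplying the Coulomb potential $4\pi\alpha_s\kappa_I/q^2$ by both form factors at $\epsilon=0$ gives

$$\delta\tilde V(q)=-\frac{\pi^2\alpha_s^2\kappa_I(c_k+c_l)}{2mq},\qquad \delta V(r)=-\frac{\alpha_s^2\kappa_I(c_k+c_l)}{4mr^2}.$$

This is (2.13). Couplings to transverse gluons require a factor $1/m$ on the other heavy line and are of higher order.

### A.3 $gg\to\tilde q\bar{\tilde q}$

Let the gluons have colours $a,b$, transverse polarisations $\mathbf e_{1,2}$, and momenta $k_{1,2}=E(1,\pm\mathbf n)$. At threshold only the seagull vertex produces squarks:

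$$\mathcal M_s=-g_s^2\,\mathbf e_1\!\cdot\mathbf e_2\,\{T^a,T^b\}. \tag{A.4}$$

For a gluino of momentum $p_1=(E,\mathbf p)$, the colour-symmetric part of the gluino-pair amplitude is

$$\mathcal M_p=\frac{g_s^2}{2}\{F^a,F^b\}\ \bar u\Big[\frac{2(e_1\cdot p_1)\not e_2-\not e_1\not k_1\not e_2}{2p_1\cdot k_1}+(1\leftrightarrow2)\Big]v .$$

We select the $0^+$ component by $e_1^ie_2^j\to\frac12\mathbf e_1\!\cdot\mathbf e_2(\delta^{ij}-n^in^j)$. Since $\bar u\gamma^0v=0$, the first term in the bracket becomes

$$\mathbf e_1\!\cdot\mathbf e_2\ \frac{\mathbf p_\perp\!\cdot\boldsymbol\gamma+E\,\mathbf n\cdot\boldsymbol\gamma}{2E(E-\mathbf n\cdot\mathbf p)} .$$

Adding the term with $\mathbf n\to-\mathbf n$ gives, to first order in $\mathbf p$,

$$\mathcal M_p=\frac{g_s^2}{2m^2}\,\mathbf e_1\!\cdot\mathbf e_2\,\{F^a,F^b\}\ \bar u\,\mathbf p\cdot\boldsymbol\gamma\,v . \tag{A.5}$$

Because $\bar u\,\mathbf p\cdot\boldsymbol\gamma\,v=-m\bar uv$, the amplitudes (A.4) and (A.5) correspond to one and the same shift $\delta m^2=g_s^2\mathbf A^2$ of the squared masses. This checks their relative sign.

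We now represent the spin state of the gluinos by a $2\times2$ matrix, with $\bar u\boldsymbol\gamma v\to2m\boldsymbol\sigma$. In (A.1) the $\gamma_5$ terms cancel between left- and right-handed squarks. For the transition from squark momentum $\mathbf k$ to gluino momentum $\mathbf p$, the two Majorana contractions acting on an $s$-wave give

$$y^2\{T^a,T^b\}\,\frac{\boldsymbol\sigma\cdot(\mathbf p-\mathbf k)}{(\mathbf p-\mathbf k)^2}.$$

Between normalised colour states, $\{T^a,T^b\}$ has matrix elements $t_I$ with $t_{\mathbf 1}^2=2C_F$ and $t_{\mathbf 8}^2=(N_c^2-4)/(2N_c)$. The operator $\{F^a,F^b\}$ has the eigenvalue $-2\kappa_I'$. The normalised flavour singlet supplies a factor $\sqrt{2n_l}$, and the identical gluinos supply $1/\sqrt2$. In position space the transition potential is therefore

$$V_{ps}=\frac{\alpha_sw_I}{mr^2}\,\frac{i\boldsymbol\sigma\cdot\hat{\mathbf r}}{\sqrt2},\qquad w_I=t_I\sqrt{\frac{n_l}{2}}, \tag{A.6}$$

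in agreement with (2.7).

In the same basis, and up to a common factor, (A.4) and (A.5) become $2w_I$ and $\sqrt2\,\kappa_I'\,\boldsymbol\sigma\cdot\mathbf p/m$. The normalised ${}^3P_0$ wave function is $\Psi=\psi_p\,i\boldsymbol\sigma\cdot\hat{\mathbf r}/\sqrt2$. At the origin it satisfies $\mathrm{tr}[-i\boldsymbol\sigma\cdot\nabla\Psi]=3\sqrt2\,\psi_p'$. Thus

$$\mathcal M\propto2w_I\psi_s+\frac{6\kappa_I'}{m}\psi_p',\qquad\text{so that}\qquad\xi=\frac{3\kappa_I'}{w_I}. \tag{A.7}$$

### A.4 $qg\to\tilde q\tilde g$

The crossed contraction in (A.1) has the colour factor $X=T^{b}T^{a}$, where $b$ and $a$ label the incoming and outgoing gluino. The product $T^aT^b$ equals $C_F$ times the triplet projector, and the commutator is the Coulomb colour operator. The eigenvalues of $X$ are therefore those in (2.7).

Let $q$ be the outgoing gluino momentum minus the incoming squark momentum. The Majorana flip in (A.1) gives

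$$V=\frac{y^2}{m}X\,\frac{\bar u\not qP_Lu}{q^2}.$$

For squark momenta $\mathbf k\to\mathbf p$ we have $q=(0,-\mathbf p-\mathbf k)$. The vector part of the numerator follows from $\bar u\not qu=-(\mathbf p+\mathbf k)^2-2i\boldsymbol\sigma\cdot(\mathbf p\times\mathbf k)$. Up to a spin-orbit term that vanishes in the $s$-wave,

$$V=\pm y^2X\,\frac{\boldsymbol\sigma\cdot\mathbf q}{\mathbf q^2}+\frac{\pi\alpha_sX}{m^2}. \tag{A.8}$$

The first term gives $w=\pm X_I/2$, and the second gives $\nu=X_I$. The second term must not be counted again in the $\nu_I$ of (2.4).

It remains to compute the one-loop exchange potential of order $\alpha_s^2/m$. Only its spin-independent part connects two $s$-waves. We work in Coulomb gauge with static heavy lines at distance $r$, where the leading exchange is $y^2X\int d\tau\,S(\tau,\mathbf r)$. Transverse gluons do not couple to static lines, and the quark self-energy is proportional to $\boldsymbol\sigma\cdot\mathbf r$. Two contributions are left.

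**Coulomb exchange between the heavy lines.** While the quark propagates, the heavy particles are two gluinos for $\tau>0$ and two squarks for $\tau<0$. The integrand acquires a factor $-|\tau|(H_\pm-E)$, where $H_\pm$ is the energy of the two heavy particles and $E$ is the total energy.

The spin-independent part of $S$ is odd in $\tau$, so only $H_+-H_-$ survives. The kinetic energies are equal in the two orderings and cancel. Colour conservation in the three-particle intermediate state gives the Coulomb factors $X_I(\kappa_I+C_A/2)$ for $\tau>0$ and $X_I(\kappa_I+C_F-C_A/2)$ for $\tau<0$. With

$$\int_0^\infty\frac{\tau^2\,d\tau}{2\pi^2(\tau^2+r^2)^2}=\frac1{8\pi r},$$

this contribution is

$$-\frac{y^2X_I\,\alpha_s(C_A-C_F)}{8\pi r^2}. \tag{A.9}$$

**Coulomb exchange between the quark and a heavy line.** The colour factor is $C_F-C_A/2$ on the squark segment of the line and $-C_A/2$ on its gluino segment. Integrating $S$ over a half-line in $\tau$ gives $S_0/2$ plus a spin-independent term. The latter multiplies the $S_0$ of the second quark propagator and leads to a spin-dependent potential.

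The spin-independent potential from each line is therefore $-\frac12y^2X_I\alpha_s(C_F-C_A)$ times

$$\int d^3x\,S_0(\mathbf r-\mathbf x)\,\frac1x\,S_0(\mathbf x)=\frac{1}{8\pi r^2}.$$

To evaluate this integral, note that $S_0$ and $S_0/x$ have the Fourier transforms $\boldsymbol\sigma\cdot\hat{\mathbf k}/k$ and $\frac\pi4\boldsymbol\sigma\cdot\hat{\mathbf k}$. Their product is $\pi/(4k)$.

The two lines together cancel (A.9). There is thus no $s$-wave exchange potential of order $\alpha_s^2/m$.

### A.5 Local terms

Terms of this kind were included in [7]. We list their equal-mass values in our conventions.

The quartic interaction is $\frac12g_s^2\big(\sum\phi_L^\dagger T^a\phi_L-\sum\phi_R^\dagger T^a\phi_R\big)^2$. It gives $\nu_I=\kappa_I$ for $\tilde q_L\tilde q_L$ and $\tilde q_L\bar{\tilde q}_R$, and $\nu_I=-\kappa_I$ for $\tilde q_L\bar{\tilde q}_L$. The same holds with $L\leftrightarrow R$. Its annihilation part vanishes on the parity-even state produced by gluons.

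The $s$-channel contraction of (A.1) gives $\nu_I=C_F\delta_{I,\mathbf 3}$ for $\tilde q\tilde g$. A spin-singlet gluino pair has no tree-level annihilation term.

## B Checks

### B.1 Momentum space

We rederive (2.11) by iterating the potentials at zero external momentum. Each step convolutes with a potential and multiplies by $-m/k^2$. Dropping power divergences, the required integrals are

$$\int\frac{d^3l}{(2\pi)^3}\frac{\big\{1,\ \ \mathbf l,\ \ \mathbf l\cdot(\mathbf l-\mathbf k)\big\}}{l^4\,(\mathbf l-\mathbf k)^2}=\Big\{0,\ \ \frac{\mathbf k}{16k^3},\ \ \frac{1}{16k}\Big\}.$$

Two insertions of (A.6) give $\psi_s(k)=\pi^2\alpha_s^2w^2/k^3$. One such insertion and one Coulomb exchange, taken in both orders, give

$$\Psi(\mathbf k)=\frac{\pi^2\alpha_s^2\,m\,w\,(\kappa'-\kappa)\,\boldsymbol\sigma\cdot\mathbf k}{\sqrt2\,k^5}.$$

We contract these with the production vertices of appendix A.3 and integrate over $p<k<m$. The amplitude is multiplied by

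$$1+\tfrac12\alpha_s^2\big[-w^2+\kappa'(\kappa-\kappa')\big]\ln\beta ,$$

in agreement with (2.6).

### B.2 Supersymmetric QED

Consider unbroken supersymmetric QED with two flavours of equal mass, and a particle of one flavour paired with an antiparticle of the other. The light fermion is now the photino, and $y$ is again given by (2.8). Here $\kappa=\kappa'=-1$ and $C_A=0$. The photino is neutral, so $\eta=0$. Equations (2.4) and (2.12) then give

$$\gamma=-2(1+v_{\rm spin})+\tfrac12\nu-w^2 .$$

The analogue of (A.6), without colour and Majorana factors, gives $w^2=1$ for the scalar pair $LL+RR$. For the fermion pair in the ${}^3S_1$ state, the angular average reduces this to $w^2=1/3$. The mixed states follow from (A.8) with $X=\pm1$.

| state | number | $v_{\rm spin}$ | $\nu$ | $w^2$ | $\gamma$ |
|---|---|---|---|---|---|
| fermions, ${}^3S_1$ | 3 | −2/3 | 0 | 1/3 | −1 |
| scalars, $LL-RR$ | 1 | −1/4 | 1 | 0 | −1 |
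| mixed, $X=+1$ | 4 | −3/8 | 1 | 1/4 | −1 |
| fermions, ${}^1S_0$ | 1 | 0 | 0 | 0 | −2 |
| scalars, $LL+RR$ | 1 | −1/4 | 1 | 1 | −2 |
| scalars, $LR$ and $RL$ | 2 | −1/4 | −1 | 0 | −2 |
| mixed, $X=-1$ | 4 | −3/8 | −1 | 1/4 | −2 |

The sixteen $s$-wave states fall into a massive vector multiplet with $\gamma=-1$ and two spin-0 multiplets with $\gamma=-2$, as supersymmetry requires. Without the light-fermion terms the coefficients within a multiplet would differ. This is the analogue, for production amplitudes, of the level degeneracies found in [13].
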